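\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{df-no-num}{Definition}
\newtheorem*{kl-no-num}{Key Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{kl}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk-no-num}{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PGLt}{\mathrm{PGL}_2}
\newcommand{\Het}{\mathrm{H}^{\bullet}}
\newcommand{\Inv}{\mathrm{Inv}^{\bullet}}
\newcommand{\Tr}{\mathrm{Tr}}
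\newcommand{\Res}{\mathrm{Res}}
\newcommand{\del}{\partial}

\begin{document}
\title[Invariants of hyperelliptic curves of odd genus]{A short computation of the cohomological invariants of hyperelliptic curves of odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Lorenzo's theorem on the mod $2$ cohomological invariants of $\Hcal_g$ for odd $g$, with a formula for each generator.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The discriminant of an \'etale algebra and the Brauer class of a conic are Galois cohomology classes whose formation commutes with field extensions. They play in algebra the role that characteristic classes play in topology. A general theory of such classes is developed in \cite{GMS} for torsors under an algebraic group, and in \cite{PirStack} for the objects of a smooth algebraic stack.

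Fix a field $k_0$ of characteristic $\neq 2$, and for an extension $K/k_0$ put $\Het(K)=\oplus_i H^i(K,\FF_2)$.
\begin{df-no-num}[\cite{PirStack}]
A cohomological invariant $\alpha$ of a smooth algebraic stack $\Xcal$ assigns to each isomorphism class $\xi\in\Xcal(K)$ an element $\alpha(\xi)\in\Het(K)$, naturally in $K/k_0$. It must be continuous: if $\xi$ is an object over a henselian discrete valuation ring $R$, with fraction field $F$ and residue field $\kappa$, then $\Het(\kappa)\simeq\Het(R)\to\Het(F)$ sends $\alpha(\xi_\kappa)$ to $\alpha(\xi_F)$. These invariants form a graded ring $\Inv(\Xcal)$.
\end{df-no-num}

Our purpose is to give a simpler proof of the main theorem of \cite{Dil}:
\begin{thm-no-num}[Di Lorenzo]
Suppose that $k_0$ is algebraically closed of characteristic $\neq 2$ and that $g\geq 3$ is odd. Let $\Hcal_g$ be the stack of smooth hyperelliptic curves of genus $g$ over $k_0$. Then $\Inv(\Hcal_g)$ has an $\FF_2$-basis
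\[1,\ x_1,\ w_2,\ x_2,\ \dots,\ x_{g+1},\ x_{g+2},\]
where $\deg x_i=i$ and $w_2$ is the pullback of the second Stiefel--Whitney class of $\Bcal\PGLt$.
\end{thm-no-num}

\begin{rmk-no-num}
Pirisi treated even genus in \cite{PirEven} and genus three in \cite{PirThree}, by computing equivariant Chow groups with coefficients along a stratification of the discriminant. Di Lorenzo \cite{Dil} reached every odd genus by showing that a pushforward in Pirisi's argument vanishes. His proof uses $\mathrm{GL}_3$-equivariant intersection theory over the loci of singular conics.

Di Lorenzo and Pirisi \cite{DPEven,DPBrauer} later simplified the part of degree $\leq g+1$, and extended it to arbitrary base fields. They showed that one can take for $x_i$ the Stiefel--Whitney class $\alpha_i$ of the Weierstrass divisor. For even $g$ they also constructed the last generator: on the curve $y^2=f(x)$ it is $(f(\infty))\cdot\alpha_{g+1}$. They point out that this construction fails for odd $g$. In that case the curve covers a conic which may have no rational point. As far as we know, the existence of $x_{g+2}$ in odd genus has until now rested on \cite{PirThree,Dil}, and no formula for it was available.
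\end{rmk-no-num}

We use the same classes $\alpha_i$, and we study the restriction map
\[\Inv(\Hcal_g)\longrightarrow\Inv(X_{2g+2})\]
to the variety of binary forms of degree $2g+2$ with distinct roots. Two short residue arguments show that the kernel is $\FF_2\cdot w_2$, and that the target has dimension at most one in each degree $\leq g+2$ and is zero beyond. Both involve only the generic point of the discriminant. What remains is to produce one invariant of degree $g+2$:
\begin{kl-no-num}
For odd $g\geq3$ there is a nonzero homogeneous polynomial $J$ of odd degree in the coefficients of a binary form of degree $2g+2$ such that $(J)\cdot\alpha_{g+1}$ is the restriction of an invariant of $\Hcal_g$.
\end{kl-no-num}
The shape of this formula is taken from \cite{DPEven}. The new ingredient is the replacement of $f(\infty)$ by the $\PGLt$-invariant $J$ which vanishes when four roots of $f$ are harmonic. It has degree $g(4g^2-1)$, and a computation with quaternions shows that $\alpha_{g+1}$ vanishes wherever $J$ does.

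The proof thus needs no stratification of the discriminant, no singular conics, no Chern classes and no Chow groups of positive codimension. We quote only the general facts of section \ref{sec:prelim} and the presentation of $\Hcal_g$ as a quotient stack.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} lists the standard facts that we use. In section \ref{sec:inv} we prove the theorem, granting the key lemma. In section \ref{sec:key} we construct $J$ and prove the key lemma.

\subsection*{Assumptions and notation}
From now on $k_0$ is algebraically closed of characteristic $\neq2$; characteristic $3$ is allowed. All fields contain $k_0$, so they are infinite, and $-1$ and $2$ are squares in them. For $a\in K^*$ we write $(a)$ for its class in $H^1(K,\FF_2)=K^*/K^{*2}$. Note that $(a)(a)=(a)(-1)=0$. A separable closure of $K$ is denoted $K_s$. Varieties are irreducible and conics are smooth.

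\section{Residues and cohomological invariants}\label{sec:prelim}
In this section we recall how invariants are described by residues, and we introduce two classical examples. None of this material is specific to hyperelliptic curves.

\subsection{Main definitions and properties}
A discrete valuation $v$ on a field $F$, trivial on $k_0$ and with residue field $\kappa$, has a residue map $\del_v:\Het(F)\to\Het(\kappa)$ of degree $-1$. A class is \emph{unramified} at $v$ if its residue is zero. For a smooth variety $X$ over a field $K$, let $A^0(X)\subset\Het(K(X))$ be the group of classes unramified at all points of codimension one.

\begin{thm}[{\cite[Thm.~4.9]{PirStack}, \cite[2.10]{PirEven}}]\label{thm:A0}
\hspace{1pt}
\begin{enumerate}
\item For a smooth variety $X$ over a field $K$, evaluation at the generic point is an isomorphism $\Inv(X)\simeq A^0(X)$.
\item Let a smooth linear algebraic group $G$ act on a smooth $k_0$-variety $X$. Let $U$ be an invariant open subset of a representation of $G$, with complement of codimension $\geq 2$, such that $G$ acts freely on $U$ and $Y=(X\times U)/G$ is a variety. Then pullback is an isomorphism $\Inv([X/G])\simeq A^0(Y)$.
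\end{enumerate}
\end{thm}
We apply (2) only when $X$ is open in a representation of $G$, and then a suitable $U$ exists by \cite[Lemma 9]{EG}. We identify $\Inv(X)$ with $A^0(X)$ throughout.

\begin{prop}\label{pr:res}
Let $X$ be a smooth variety over a field $K$.
\begin{enumerate}
\item If a discrete valuation $v'$ on $F'\supset F$ lies over $v$, with ramification index $e$ and residue field $\kappa'$, then $\del_{v'}(\gamma_{F'})=e\cdot\del_v(\gamma)_{\kappa'}$ for all $\gamma\in\Het(F)$.
\item For $\alpha\in\Inv(X)$, $a\in K(X)^*$ and $z\in X$ of codimension one, we have $\del_z((a)\cdot\alpha)=v_z(a)\cdot\alpha(z)$.
\item $A^0(X\times\bA^1)=A^0(X)$. In particular $A^0(\bA^r_K)=\Het(K)$.
\item Each element of $A^0(X\times\Gm)$ is uniquely of the form $\beta+(t)\gamma$ with $\beta,\gamma\in A^0(X)$, where $t$ is the coordinate of $\Gm$. Its residue along $t=0$ is $\gamma$.
\end{enumerate}
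\end{prop}
\begin{proof}
For (1) and (2) see \cite[Part I, \S\S7--8]{GMS}; in (2) one passes to the completion and uses the continuity of $\alpha$. Statement (3) is \cite[Prop.~8.6]{Rost}.

For (4), let $\gamma\in\Het(K(X))$ be the residue along $t=0$. Subtracting $(t)\gamma$ leaves an element $\beta$ of $A^0(\bA^1_{K(X)})=\Het(K(X))$. For a prime divisor $D\subset X$, the residue along $D\times\Gm$ is $\del_D\beta+(t)\del_D\gamma$, and this is zero only if $\del_D\beta=\del_D\gamma=0$.
\end{proof}

\subsection{Examples}\label{subsec:ex}
Let $E$ be an \'etale $K$-algebra, and let $\langle a_1,\dots,a_n\rangle$ be a diagonalization of its trace form $u\mapsto\Tr(u^2)$. The \emph{Stiefel--Whitney classes} $\alpha_i(E)\in H^i(K,\FF_2)$ are defined by
\[\sum_i\alpha_i(E)=\prod_{j}\bigl(1+(a_j)\bigr).\]
For any nondegenerate quadratic form, the product on the right is independent of the diagonalization \cite[Part I, \S17]{GMS}. The $\alpha_i$ are continuous, since the trace form can also be diagonalized over a discrete valuation ring. By definition,
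\begin{equation}\label{eq:whitney}
\alpha_i(E\times E')=\sum_{j}\alpha_j(E)\,\alpha_{i-j}(E').
\end{equation}
The algebra $K[x]/(x^2-t)$ has trace form $\langle2,2t\rangle$, so its total class is $1+(t)$. We write $\alpha_i(S)=\alpha_i(E)$ when $S$ is the spectrum of $E$.

A $\PGLt$-torsor over $K$ corresponds to a conic $Q$, obtained by twisting $\PP^1$, and to a quaternion algebra, obtained by twisting the $2\times2$ matrices. If this algebra is $(a,b)_K$, then the second Stiefel--Whitney class of $\PGLt\simeq\mathrm{SO}_3$ takes the value $w_2(Q)=(a)(b)$. It is zero exactly when $Q$ has a rational point, that is, when $Q\simeq\PP^1$.
\begin{prop}[{\cite[Part I, Thm.~19.1]{GMS}}]\label{pr:pgl}
The natural transformations from isomorphism classes of conics to $\Het$ form an $\FF_2$-vector space with basis $1,w_2$.
\end{prop}

\section{Cohomological invariants of $\Hcal_g$}\label{sec:inv}
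In this section we bound the target and the kernel of the restriction to binary forms. Together with the key lemma, this gives:
\begin{thm}\label{thm:main}
For odd $g\geq3$, the graded $\FF_2$-vector space $\Inv(\Hcal_g)$ has a basis $1,x_1,w_2,x_2,\dots,x_{g+2}$ with $\deg x_i=i$.
\end{thm}

\subsection{Setup}
Let $\bA(1,2m)$ be the affine space of binary forms of degree $2m$, and let $X_{2m}$ be the open subset of nonzero forms with distinct roots. Thus $X_0=\Gm$. For $m\geq1$ the complement $\Delta$ of $X_{2m}$ is the zero set of the discriminant. It is irreducible, as it consists of the forms $l^2h$ with $l$ linear, and its general member has one double root and no other multiple root.

The group $G=\PGLt\times\Gm$ acts on $\bA(1,2m)$ by
\[(M,\lambda)\cdot f=\lambda^{-2}\det(M)^m\,f\circ M^{-1}.\]
For $m\geq1$ put $\Xcal_m=[X_{2m}/G]$. By \cite[Cor.~4.7]{AV}, we have $\Hcal_g\simeq\Xcal_{g+1}$ for odd $g\geq 3$.

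As a representation of $\PGLt$, the space $\bA(1,2m)$ is $H^0(\PP^1,\omega^{-m})$. Since $\Gm$-torsors over a field are trivial, every $K$-point of $\Xcal_m$ is therefore given by a pair $(Q,f)$, where $Q$ is a conic over $K$ and $f\in H^0(Q,\omega_Q^{-m})$ has \'etale zero scheme $S_f$. It lifts to $X_{2m}(K)$ if $Q$ has a rational point. The rules
\[(Q,f)\longmapsto w_2(Q),\qquad (Q,f)\longmapsto\alpha_i(S_f)\]
define invariants $w_2$ and $\alpha_i$ of $\Xcal_m$. We also write $\alpha_i$ for the invariant $f\mapsto\alpha_i(S_f)$ of $X_{2m}$, for any $m\geq0$.

\begin{rmk}\label{rmk:double}
Suppose that an effective divisor on a conic over $K$ has, geometrically, one double point and no other multiple point. Then that point is $K$-rational. Indeed, its inseparable degree divides its multiplicity $2$, hence equals $1$, and by uniqueness it has no other conjugate.
\end{rmk}

\subsection{Proof of the main theorem}
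We bound $\Inv(X_{2m})$ by splitting off a quadratic factor. This is in the spirit of Serre's treatment of \'etale algebras \cite[Part I, \S\S24--25]{GMS} and of the induction in \cite{PirEven}. The fact that even ramification removes residues along the discriminant is also exploited in \cite{DPRoot}.

\begin{prop}\label{pr:forms}
Let $m\geq0$.
\begin{enumerate}
\item $\mathrm{Inv}^i(X_{2m})$ has dimension at most $1$ for $i\leq m+1$, and is zero for $i>m+1$.
\item The invariant $\alpha_i$ of $X_{2m}$ is nonzero if and only if $i\leq m$.
\end{enumerate}
\end{prop}
\begin{proof}
For $m=0$ the space $\Inv(\Gm)$ has basis $1,(t)$ by proposition \ref{pr:res}.(4), and $\alpha_i=0$ for $i>0$. The case $i=0$ is clear for every $m$. By induction, it suffices to construct for $m,i\geq1$ an injective linear map
\[\delta:\mathrm{Inv}^i(X_{2m})\longrightarrow\mathrm{Inv}^{i-1}(X_{2m-2})\quad\text{with}\quad\delta\alpha_i=\alpha_{i-1}.\]

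Consider the morphism
\[\mu:\bA^2\times X_{2m-2}\longrightarrow\bA(1,2m),\qquad(s,t,h)\longmapsto qh,\quad q=(x-sy)^2-ty^2.\]
It has finite fibres and both sides have dimension $2m+1$. So it is dominant, and each prime divisor of the source dominates a prime divisor of the target. Up to a unit on the source, the discriminant of $qh$ equals
\[t\cdot\Res(q,h)^2,\]
and the resultant does not vanish identically on $T=\{t=0\}$. Hence the discriminant is a reduced equation of $\Delta$, the divisor $T$ has ramification index $1$ over $\Delta$, and every other prime divisor over $\Delta$ has even ramification index. Moreover $T\to\Delta$ is birational, because by remark \ref{rmk:double} the generic member of $\Delta$ factors as $(x-sy)^2h$ over $k_0(\Delta)$.

Let $\alpha\in\mathrm{Inv}^i(X_{2m})$. By proposition \ref{pr:res}.(1), the class $\mu^*\alpha$ is unramified away from $T$. By proposition \ref{pr:res}.(3) and (4), there are unique $\beta,\delta\alpha\in\Inv(X_{2m-2})$ with
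\[\mu^*\alpha=\beta+(t)\cdot\delta\alpha.\]
Formula \eqref{eq:whitney} gives $\mu^*\alpha_i=\alpha_i+(t)\alpha_{i-1}$, so $\delta\alpha_i=\alpha_{i-1}$.

Suppose that $\delta\alpha=0$. Then $\del_T\mu^*\alpha=0$. As $T\to\Delta$ is birational with ramification index $1$, we get $\del_\Delta\alpha=0$. Thus $\alpha$ lies in $A^0(\bA(1,2m))=\Het(k_0)=\FF_2$, and $\alpha=0$ because $i\geq1$.
\end{proof}

\begin{cor}\label{cor:vanish}
If $E$ is an \'etale algebra of degree $2m$, then $\alpha_i(E)=0$ for $i>m$.
\end{cor}
\begin{proof}
Over an infinite field $E$ is generated by one element, so its spectrum is $S_f$ for a binary form $f$ of degree $2m$. Apply proposition \ref{pr:forms}.(2).
\end{proof}
This corollary is classical \cite[Part I, \S25]{GMS}. We turn to the kernel of the restriction map. A statement like the next one is obtained in \cite{DPEven} from an equivariant computation; we prove it directly.

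\begin{prop}\label{pr:kernel}
For $m\geq1$, the kernel of $\Inv(\Xcal_m)\to\Inv(X_{2m})$ is $\FF_2\cdot w_2$, and $w_2\neq0$.
\end{prop}
\begin{proof}
For a conic $Q$ over $K$, regard $V=H^0(Q,\omega_Q^{-m})$ as an affine space over $K$. Let $\Delta_Q\subset V$ be the twisted form of $\Delta$. As $K$ is infinite, $V\setminus\Delta_Q$ has a $K$-point. So every conic occurs in a point of $\Xcal_m$, which shows that $w_2\neq0$. Clearly $w_2$ is in the kernel.

Let $\alpha$ be in the kernel, so that $\alpha$ vanishes on every pair whose conic has a rational point. Fix any conic $Q$ over $K$, and let $\gamma\in A^0(V\setminus\Delta_Q)$ be the value of $\alpha$ at the generic section. Let $F$ be the completion of $K(V)$ along $\Delta_Q$. By remark \ref{rmk:double}, $Q$ has a point over the residue field $K(\Delta_Q)$. By Hensel's lemma it has a point over $F$. Therefore $\gamma_F=0$, and $\gamma$ is unramified along $\Delta_Q$ as well.

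It follows that $\gamma$ is a constant $c(Q)\in A^0(V)=\Het(K)$. By theorem \ref{thm:A0}.(1), applied to $V\setminus\Delta_Q$,
\[\alpha(Q_L,f)=c(Q)_L\qquad\text{for all }L/K\text{ and all }f\in(V\setminus\Delta_Q)(L).\]
The same formula for the conic $Q_L$ shows that $c(Q_L)=c(Q)_L$. So $c$ is an invariant of conics, and $\alpha$ is its pullback. Since $c(\PP^1)=0$, proposition \ref{pr:pgl} gives $c\in\FF_2\cdot w_2$.
\end{proof}

\begin{cor}\label{cor:product}
For $m,i\geq1$ we have $w_2\cdot\alpha_i=0$ in $\Inv(\Xcal_m)$.
\end{cor}
\begin{proof}
The product restricts to zero on $X_{2m}$ and has degree greater than $2$.
\end{proof}

The last ingredient is proved in section \ref{sec:key}.
\begin{kl}\label{lm:key}
Let $g\geq3$ be odd. There are a nonzero homogeneous polynomial $J$ of odd degree on $\bA(1,2g+2)$ and an invariant $x_{g+2}\in\mathrm{Inv}^{g+2}(\Hcal_g)$ whose value at the generic point of $X_{2g+2}$ is $(J)\cdot\alpha_{g+1}$.
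\end{kl}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $X=X_{2g+2}$ and $x_i=\alpha_i$ for $1\leq i\leq g+1$. These classes are nonzero on $X$ by proposition \ref{pr:forms}.(2). So is $x_{g+2}$. Indeed, as $J$ has odd degree, the pullback of $(J)\alpha_{g+1}$ along $X\times\Gm\to X$, $(f,t)\mapsto tf$, is
\[(J)\,\alpha_{g+1}+(t)\,\alpha_{g+1},\]
whose residue along $t=0$ is $\alpha_{g+1}\neq0$.

By proposition \ref{pr:forms}.(1), the classes $1,x_1,\dots,x_{g+2}$ therefore restrict to a basis of $\Inv(X)$. By proposition \ref{pr:kernel}, adjoining $w_2$ gives a basis of $\Inv(\Hcal_g)$.
\end{proof}

\section{The key lemma}\label{sec:key}
In this section $g\geq3$ is odd and $n=2g+2$. We show that $\alpha_{g+1}$ vanishes on divisors containing a harmonic quadruple, and then that this condition has an equation of odd degree. From section \ref{sec:inv} we use only the setup and corollaries \ref{cor:vanish} and \ref{cor:product}.

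\subsection{Harmonic quadruples}
\begin{df}
A partition $\{p_1,p_2\},\{p_3,p_4\}$ of four distinct geometric points of a conic is a \emph{harmonic pairing} if the cross-ratio $(p_1,p_2;p_3,p_4)$ is $-1$. Four distinct points form a \emph{harmonic quadruple} if they admit a harmonic pairing.
\end{df}

\begin{lm}\label{lm:quaternion}
Let $Q$ be a conic over $K$, and let $S\subset Q$ be an \'etale subscheme of degree $4$ whose geometric points form a harmonic quadruple. Then $\alpha_2(S)=w_2(Q)$.
\end{lm}
\begin{proof}
Up to inversion, the three pairings of $S(K_s)$ have cross-ratios $-1,2,2$. So the number of harmonic pairings is $1$, or $3$ in characteristic $3$. Extensions of odd degree are injective on $\Het$, so we may assume that a harmonic pairing $\{p_1,p_2\},\{p_3,p_4\}$ is stable under the Galois group. Write $p'$ for the partner of $p$.

The algebra $E$ of $S$ consists of the Galois-equivariant functions $u:S(K_s)\to K_s$, and $\Tr(u^2)=\sum_p u(p)^2$. It is the orthogonal sum of the two planes
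\[E^{\pm}=\{u\in E\mid u(p')=\pm u(p)\text{ for all }p\}.\]
Let $\langle a,b\rangle$ be a diagonalization of the trace form on $E^-$. We show that both sides of the claimed equality are $(a)(b)$.

The plane $E^+$ has an orthogonal basis $1,\epsilon$, where $\epsilon$ takes opposite values on the two pairs. Then $d=\epsilon^2$ lies in $K^*$, and the trace form of $E$ is $\langle1,d,a,b\rangle$. Multiplication by $\epsilon$ is an automorphism of $E^-$ which scales the form by $d$, so $\langle da,db\rangle\simeq\langle a,b\rangle$. Since $(d)(d)=0$, we obtain
\[\alpha_2(S)=(a)(b)+(d)(a)+(d)(b)=(da)(db)=(a)(b).\]

Let $B$ be the quaternion algebra of $Q$. Trivializing the $\PGLt$-torsor over $K_s$ identifies $B\otimes K_s$ with $\mathrm{End}(K_s^2)$, and $Q(K_s)$ with the set of lines in $K_s^2$. For $p\in S(K_s)$, let $r_p\in B\otimes K_s$ act as $1$ on the line $p$ and as $-1$ on the line $p'$. This definition does not depend on the trivialization, so $p\mapsto r_p$ is Galois-equivariant. We have $r_p^2=1$ and $r_{p'}=-r_p$. In coordinates where $p_1,p_2,p_3,p_4$ are $\infty,0,1,-1$,
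\[r_{p_1}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad r_{p_3}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\]
so $r_{p_1}$ and $r_{p_3}$ anticommute. For $u\in E^-$ the element
\[\varphi(u)=\frac1{\sqrt2}\sum_p u(p)\,r_p=\sqrt2\,\bigl(u(p_1)\,r_{p_1}+u(p_3)\,r_{p_3}\bigr)\]
is Galois-invariant, hence lies in $B$, and it satisfies $\varphi(u)^2=\Tr(u^2)$. Thus the linear map $\varphi$ sends our orthogonal basis of $E^-$ to two anticommuting elements with squares $a$ and $b$. Hence $B\simeq(a,b)_K$ and $w_2(Q)=(a)(b)$.
\end{proof}

\begin{lm}\label{lm:vanishing}
Let $(Q,f)$ be a $K$-point of $\Hcal_g$. If $S_f(K_s)$ contains a Galois-stable harmonic quadruple, then $\alpha_{g+1}(S_f)=0$.
\end{lm}
\begin{proof}
Write $S_f=S\sqcup S'$, where $S$ is the quadruple and $S'$ has degree $2(g-1)$. By \eqref{eq:whitney}, corollary \ref{cor:vanish} and lemma \ref{lm:quaternion},
\[\alpha_{g+1}(S_f)=\alpha_2(S)\,\alpha_{g-1}(S')=w_2(Q)\,\alpha_{g-1}(S').\]
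A line bundle on a conic is determined by its degree, so $S'=S_{f'}$ for some point $(Q,f')$ of $\Xcal_{g-1}$. As $g-1\geq1$, the right-hand side is zero by corollary \ref{cor:product}.
\end{proof}

\subsection{Proof of the key lemma}
The following invariant generalizes the classical cubic invariant of binary quartics.
\begin{lm}\label{lm:J}
There is a nonzero $\PGLt$-invariant homogeneous polynomial $J$ on $\bA(1,n)$, of odd degree $N=g(4g^2-1)$, which vanishes at $f\in X_n$ exactly when the roots of $f$ contain a harmonic quadruple.
\end{lm}
\begin{proof}
Write $f=\prod_{i=1}^n(b_ix-a_iy)$ and $[ij]=a_ib_j-a_jb_i$. The expression $[ik][jl]+[il][jk]$ is unchanged by swapping $i$ with $j$, or $k$ with $l$, or the two pairs. For distinct roots, it vanishes exactly when the cross-ratio $[ik][jl]/([il][jk])$ is $-1$. Put
\[J=\prod_{\{\{i,j\},\{k,l\}\}}\bigl([ik][jl]+[il][jk]\bigr),\]
where the product runs over the unordered pairs of disjoint two-element subsets of $\{1,\dots,n\}$. This is a nonzero symmetric polynomial in the vectors $(a_i,b_i)$. In each of them it is homogeneous of degree
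\[3\binom{n-1}{3}=g(4g^2-1)=N.\]
By the theorem on symmetric functions, $J$ is a form of degree $N$ in the coefficients of $f$. It is $\PGLt$-invariant because the brackets are $\mathrm{SL}_2$-invariant.
\end{proof}

\begin{proof}[Proof of key lemma \ref{lm:key}]
Let $Y=(X_n\times U)/G$ be as in theorem \ref{thm:A0}.(2), so that $\Inv(\Hcal_g)=A^0(Y)$. We have
\[J((M,\lambda)\cdot f)=(\lambda^{-N})^2J(f),\]
so $J$ descends to a section of $L^{\otimes2}$, where $L$ is the line bundle on $Y$ attached to the character $\lambda^{-N}$. A generic trivialization of $L$ turns $J$ into a nonzero rational function on $Y$, and a change of trivialization multiplies this function by a square. We get a well-defined class
\[x_{g+2}=(J)\cdot\alpha_{g+1}\in H^{g+2}(k_0(Y),\FF_2).\]
We claim that it is unramified at every point $z\in Y$ of codimension one. Trivialize $L$ near $z$. By proposition \ref{pr:res}.(2) the residue is $v_z(J)\cdot\alpha_{g+1}(z)$, so we may assume that $J$ vanishes at $z$.

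The forms whose roots contain two different harmonic quadruples make up a $G$-invariant closed subset of $X_n$ of codimension $\geq2$. Indeed, each of the two quadruples has a root outside the other, and these two roots are determined, up to finitely many choices, by the remaining $n-2$. The corresponding subset of $Y$ has the same codimension, so it does not contain $z$.

Therefore the divisor $S_f$ attached to $z$ contains exactly one harmonic quadruple. Being unique, this quadruple is Galois-stable, and lemma \ref{lm:vanishing} gives $\alpha_{g+1}(z)=0$. This proves the claim, so $x_{g+2}\in\Inv(\Hcal_g)$.

By construction, the value of $x_{g+2}$ at the generic point of $X_n\times U$ is $(J)\cdot\alpha_{g+1}$. The extension $k_0(X_n\times U)/k_0(X_n)$ is purely transcendental, hence injective on $\Het$, so the same formula holds at the generic point of $X_n$.
\end{proof}

\end{document}
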